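\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Db}{\overline{\mathbb{D}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
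\newcommand{\im}{\operatorname{Im}}

\title[The exact modulus of continuity in Mori's theorem]{The exact modulus of continuity\\ in Mori's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the largest value of $\abs{f(a)-f(b)}$ over all $K$-quasiconformal automorphisms of the unit disk $\D$ with $f(0)=0$, for every $K\ge1$ and every value of $\abs{a-b}$. If $\M(d)$ is the modulus of Mori's extremal ring with chord $d$, the optimal inequality is $\M(\abs{f(a)-f(b)})\ge\M(\abs{a-b})/K$. It holds more generally for all $K$-quasiconformal maps of the plane with $f(0)=0$ and $f(\D)\subset\D$, and we find all cases of equality. For $K>1$ it improves, at every distance, the H\"older estimate with constant $16^{1-1/K}$ recently proved by Gao. The proof rests on a formula for Euclidean distance in terms of one angle and one hyperbolic length.
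\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Main result}\label{subsec:result}
Write $\D$ for the open unit disk. Given $K\ge1$, we consider two classes of orientation-preserving maps:
\begin{align*}
\F_K&=\{K\text{-quasiconformal homeomorphisms } f:\D\to\D \text{ with } f(0)=0\},\\
\E_K&=\{K\text{-quasiconformal homeomorphisms } f:\C\to\C \text{ with } f(0)=0,\ f(\D)\subset\D\}.
\end{align*}
Maps in $\F_K$ are always extended to $\C$ by reflection in the unit circle, so that $\F_K\subset\E_K$. Gao \cite{Gao} has recently settled Mori's conjecture by proving
\begin{equation}\label{eq:gao}
\abs{f(a)-f(b)}\le16^{1-\frac1K}\abs{a-b}^{\frac1K}\qquad(f\in\F_K,\ a,b\in\Db).
\end{equation}
The constant is optimal, but for $K>1$ it is approached only as $\abs{a-b}\to0$. We find the optimal bound at each distance, and prove it in the larger class $\E_K$.

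Let $\G$ be the Gr\"otzsch modulus and $\varphi_K(q)=\G^{-1}(\G(q)/K)$ the distortion function (see Section~\ref{subsec:functions}). Put
\begin{equation}\label{eq:AK}
A_K(\theta)=2\arcsin\varphi_K\Bigl(\sin\frac\theta2\Bigr)\qquad(0\le\theta<\pi).
\end{equation}
For $d=2\sin\theta$ with $0<\theta\le\frac\pi2$, put
\begin{equation}\label{eq:M}
\M(d)=\G\Bigl(\sin\frac\theta2\Bigr),\qquad
\omega_K(d)=2\sin\Bigl(\min\Bigl\{A_K(\theta),\frac\pi2\Bigr\}\Bigr).
\end{equation}
The number $\M(d)$ is the modulus of Mori's ring, the complement in $\C$ of $(-\infty,0]\cup\{\ee^{\ii t}:\abs t\le\theta\}$. It decreases strictly from $\infty$ to $\frac\pi2$ on $(0,2]$.

\begin{theorem}[Main theorem]\label{thm:main}
Let $K\ge1$ and $f\in\E_K$. For all distinct $a,b\in\Db$,
\begin{equation}\label{eq:main}
\M(\abs{f(a)-f(b)})\ge\frac1K\,\M(\abs{a-b}),
\end{equation}
or equivalently
\begin{equation}\label{eq:omega}
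\abs{f(a)-f(b)}\le\omega_K(\abs{a-b}).
\end{equation}
For every $d\in(0,2]$, equality holds in \eqref{eq:omega} for some $f\in\F_K$ and some pair with $\abs{a-b}=d$. Thus $\omega_K$ is the exact modulus of continuity on $\Db$ of both $\F_K$ and $\E_K$.
\end{theorem}

The bound is attained by the classical maps $E_{\theta,K}\in\F_K$ recalled in Section~\ref{subsec:sharp}, which send $\ee^{\pm\ii\theta}$ to $\ee^{\pm\ii A_K(\theta)}$. They account for all cases of equality in \eqref{eq:main}.

\begin{theorem}[Equality]\label{thm:equality}
Let $K>1$, $f\in\E_K$ and $a,b\in\Db$, with $\abs{a-b}=2\sin\theta$ and $0<\theta\le\frac\pi2$. Equality holds in \eqref{eq:main} if and only if $A_K(\theta)\le\frac\pi2$ and, after rotations of the source and the target, $\{a,b\}=\{\ee^{\ii\theta},\ee^{-\ii\theta}\}$ and $f=E_{\theta,K}$.
\end{theorem}

The first corollary contains \eqref{eq:gao} and extends it to arbitrary quasiconformal maps of the plane. The second removes the normalisation $f(0)=0$ for automorphisms of the disk.

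\begin{corollary}\label{cor:holder}
Let $f:\C\to\C$ be a $K$-quasiconformal homeomorphism. Let $a,b\in\Db$, with $\abs{a-b}=2\sin\theta$ and $0<\theta\le\frac\pi2$. Then
\[
\abs{f(a)-f(b)}\le\Bigl(16\cos\frac\theta2\Bigr)^{1-\frac1K}\abs{a-b}^{\frac1K}\,\max_{z\in\Db}\abs{f(z)-f(0)}.
\]
\end{corollary}

\begin{corollary}\label{cor:free}
Let $f$ be a $K$-quasiconformal automorphism of $\D$ with $\abs{f(0)}\le r<1$. For $a,b,\theta$ as above,
\[
\abs{f(a)-f(b)}\le\frac{4T}{1+T^2},\qquad
T=\min\Bigl\{1,\ \frac{1+r}{1-r}\tan\frac{A_K(\theta)}2\Bigr\}.
\]
This bound is attained for every $K$, $r$ and $\theta$.
\end{corollary}

\subsection{Previous results}
The H\"older estimate in $\F_K$ with coefficient $16$ is due to Mori \cite{Mori}. Lehto and Virtanen \cite[p.~68]{LV} showed that no coefficient below $16^{1-1/K}$ is possible and conjectured \eqref{eq:gao}. Fehlmann and Vuorinen \cite{FV} obtained coefficients tending to $1$ as $K\to1$, and Qiu \cite{Qiu} reached $46^{1-1/K}$. For maps with identity boundary values, Prause \cite{Prause} found the sharp coefficient $4^{1-1/K}$. Gao's proof of \eqref{eq:gao} develops Semenov's method of quasiconformal flows; see \cite[\S1]{Gao} for that work and for further history.

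When both $a$ and $b$ lie on the unit circle, \eqref{eq:omega} is an immediate consequence of the angular distortion theorem of Agard and Gehring \cite{AG}. The new content of Theorem~\ref{thm:main} is that no other pair at the same distance can be stretched further. Table~\ref{tab:comparison} compares the bounds. For example, when $K=2$ the right side of \eqref{eq:gao} reaches the trivial value $2$ at $d=\frac14$, whereas $\omega_2(\frac14)\approx1.66$ and $\omega_2(d)<2$ up to $d\approx0.676$.

\begin{table}[ht]
\centering\small
\caption{Upper bounds for $\abs{f(a)-f(b)}$ when $\abs{a-b}=d$.}\label{tab:comparison}
\begin{tabular}{llll}
\toprule
Result & Maps & Points in & Bound\\
\midrule
Mori \cite{Mori} & $\F_K$ & $\Db$ & $16\,d^{1/K}$\\
Agard--Gehring \cite{AG} & $\E_K$ & $\partial\D$ & $\omega_K(d)$\\
Qiu \cite{Qiu} & $\F_K$ & $\Db$ & $46^{1-1/K}d^{1/K}$\\
Gao \cite{Gao} & $\F_K$ & $\Db$ & $16^{1-1/K}d^{1/K}$, sharp as $d\to0$\\
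Theorem~\ref{thm:main} & $\E_K$ & $\Db$ & $\omega_K(d)$, attained for every $d$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Strategy of the proof}
Two quantities have known sharp distortion bounds: hyperbolic distance, by the quasiconformal Schwarz lemma, and the angle $\arcsin\frac{\abs{x-y}}{\abs x+\abs y}$, by the Agard--Gehring theorem. Gao uses both in infinitesimal form at the points $0,a,b$, together with an integral estimate. We apply them to two auxiliary points instead.

Move $a$ and $b$ towards each other by the same hyperbolic length $\ell$, along the geodesics tangent to the segment $[a,b]$ at its ends. Call the new points $x,y$, and let $\alpha$ be their angle. For a suitable $\ell$,
\[
\abs{a-b}=2H(\alpha,\ell),\qquad H(\alpha,\ell)=\frac{\cosh\ell-\cos\alpha}{\sinh\ell},
\]
while every configuration with the same angle and lengths has $\abs{a-b}\le2H(\alpha,\ell)$ (Section~\ref{sec:chord}). The two distortion theorems therefore bound $\abs{f(a)-f(b)}$ by $2H$ evaluated at the distorted angle and length. We compare this quantity with $\omega_K$ by differentiating in $K$ and applying Jensen's inequality (Section~\ref{sec:comparison}). The argument does not use \eqref{eq:gao}, so it also gives a new proof of Mori's conjecture.

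\section{Preliminaries}

\subsection{Some functions}\label{subsec:functions}
For $0<q<1$ let $q'=\sqrt{1-q^2}$, let $\K(q)$ be the complete elliptic integral of the first kind with modulus $q$, and let $\G(q)=\frac\pi2\K(q')/\K(q)$. We set $\varphi_K(0)=0$. We shall use the standard facts
\begin{equation}\label{eq:standard}
\G'(q)=-\frac{\pi^2}{4qq'^2\K(q)^2},\qquad
\varphi_K(q)\le4^{1-\frac1K}q^{\frac1K}\quad(K\ge1);
\end{equation}
see \cite[Ch.~5]{AVV} and \cite[Thm.~7.47]{Vu}. The counterpart of \eqref{eq:AK} for lengths is
\begin{equation}\label{eq:LK}
L_K(\ell)=2\operatorname{artanh}\varphi_K\Bigl(\tanh\frac\ell2\Bigr)\qquad(\ell\ge0).
\end{equation}
Both $A_K$ and $L_K$ are strictly increasing functions, are nondecreasing in $K$, and equal the identity for $K=1$. Define $U:[0,1]\to[0,\infty)$ by $U(0)=0$ and
\begin{equation}\label{eq:U}
U(2qq')=\frac8\pi\,qq'\K(q)\K(q')\qquad(0<q<1).
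\end{equation}
This is consistent because the right side is symmetric in $q$ and $q'$. The first formula in \eqref{eq:standard} then reads $(\log\G)'(q)=-4/(q'U(2qq'))$. Hence
\begin{equation}\label{eq:logG}
\frac{\dd}{\dd\alpha}\log\G\Bigl(\sin\frac\alpha2\Bigr)=-\frac2{U(\sin\alpha)},\qquad
\frac{\dd}{\dd\ell}\log\G\Bigl(\tanh\frac\ell2\Bigr)=-\frac2{\cosh(\ell/2)\,U(s_\ell)}
\end{equation}
for $0<\alpha<\pi$ and $\ell>0$, where $s_\ell=2\tanh(\ell/2)/\cosh(\ell/2)\in(0,1]$.

We also need the conformal map of the upper half-disk $\D_+$ onto a rectangle. For $0<\theta<\pi$ and $q=\sin\frac\theta2$, the function
\[
\Phi_\theta(w)=\frac12\int_0^{(2-w-1/w)/(4q^2)}\frac{\dd u}{\sqrt{u(1-u)(1-q^2u)}}
\]
is a Joukowski map followed by a Schwarz--Christoffel map. It takes $\D_+$ onto $(0,\K(q))\times(0,\K(q'))$, and the points $1,\ee^{\ii\theta},-1,0$ to the corners $0$, $\K(q)$, $\K(q)+\ii\K(q')$, $\ii\K(q')$. Differentiation gives
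\begin{equation}\label{eq:jacobian}
\abs{\Phi_\theta'(w)}^2=\frac1{\abs w\,|w-\ee^{\ii\theta}|\,|w-\ee^{-\ii\theta}|}.
\end{equation}

\subsection{Two distortion theorems}\label{subsec:distortion}
The hyperbolic distance $\rho$ in $\D$ is normalised by $\tanh\frac{\rho(x,y)}2=\abs{x-y}/\abs{1-\bar xy}$. For $\ell>0$ let $N(x,\ell)=\{z\in\D:\rho(x,z)\le\ell\}$ if $\abs x<1$, and $N(x,\ell)=\{x\}$ if $\abs x=1$. For nonzero $x,y$ put
\[
s(x,y)=\frac{\abs{x-y}}{\abs x+\abs y}.
\]

\begin{theorem}[Quasiconformal Schwarz lemma {\cite[p.~65]{LV}, \cite[Thm.~11.2]{Vu}}]\label{thm:schwarz}
A $K$-quasiconformal map $f$ of $\D$ into $\D$ satisfies $\rho(f(x),f(y))\le L_K(\rho(x,y))$ for all $x,y\in\D$.
\end{theorem}

\begin{theorem}[Agard--Gehring {\cite[Thm.~2]{AG}, \cite[Thm.~14.22]{AVV}}]\label{thm:AG}
Let $f$ be a $K$-quasiconformal homeomorphism of $\C$ with $f(0)=0$, and let $x,y$ be distinct and nonzero. Then
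\[
\arcsin s(f(x),f(y))\le A_K\bigl(\arcsin s(x,y)\bigr).
\]
Equivalently, $\M\bigl(2s(f(x),f(y))\bigr)\ge\M\bigl(2s(x,y)\bigr)/K$.
\end{theorem}

\subsection{The Beltrami equation}
The following is needed only for Theorem~\ref{thm:equality}. Let $f^\mu$ denote the quasiconformal homeomorphism of $\C$ that has complex dilatation $\mu$ and fixes $0$ and $1$. For $\nu\in L^\infty(\C)$ one has $f^{t\nu}(z)=z+tV[\nu](z)+o(t)$ as $t\to0$, where
\begin{equation}\label{eq:variation}
V[\nu](z)=-\frac1\pi\int_\C\nu(w)\frac{z(z-1)}{w(w-1)(w-z)}\dd A(w);
\end{equation}
see \cite[Thm.~4.37]{IT}.

\section{The chord formula and the proof of the main theorem}

\subsection{The chord formula}\label{subsec:type}
Let $0\le\alpha\le\frac\pi2$ and $\ell>0$. We say that a pair $a,b\in\Db$ \emph{has type} $(\alpha,\ell)$ if there are $x,y\in\Db$ such that
\begin{equation}\label{eq:type}
a\in N(x,\ell),\qquad b\in N(y,\ell),\qquad\abs{x-y}\le(\abs x+\abs y)\sin\alpha.
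\end{equation}
A pair has many types; in particular, $\ell$ may always be increased. Set
\begin{equation}\label{eq:H}
H(\alpha,\ell)=\frac{\cosh\ell-\cos\alpha}{\sinh\ell},\qquad
\Omega=\Bigl\{(\alpha,\ell):0\le\alpha<\frac\pi2,\ \ell>0,\ \cos\alpha\cosh\ell>1\Bigr\}.
\end{equation}

\begin{theorem}[Chord formula]\label{thm:chord}
Let $a,b\in\Db$ be distinct.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If the pair has type $(\alpha,\ell)$, then $\abs{a-b}\le2H(\alpha,\ell)$.
\item Unless $\abs a=\abs b=1$, the pair has a type $(\alpha,\ell)\in\Omega$ with $\abs{a-b}=2H(\alpha,\ell)$.
\end{enumerate}
\end{theorem}

\begin{proposition}[Comparison]\label{prop:comparison}
Let $(\alpha,\ell)\in\Omega$ and $H(\alpha,\ell)=\sin\theta$, where $0<\theta\le\frac\pi2$. Suppose that $K>1$ and $A_K(\theta)\le\frac\pi2$. Then $A_K(\alpha)<\frac\pi2$, and there is $\ell^*\ge L_K(\ell)$ such that
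\[
H(A_K(\alpha),\ell^*)<\sin A_K(\theta).
\]
\end{proposition}

These two statements are proved in Sections~\ref{sec:chord} and~\ref{sec:comparison}. In the rest of this section we derive from them the results of the introduction.

\subsection{Proof of the inequality in Theorem~\ref{thm:main}}\label{subsec:proof}
For $K=1$ we have $f(z)=\lambda z$ with $\abs\lambda\le1$, and the claim is clear. Let $K>1$ and write $\abs{a-b}=2\sin\theta$ with $0<\theta\le\frac\pi2$. By definition,
\[
\frac1K\M(\abs{a-b})=\G\Bigl(\sin\frac{A_K(\theta)}2\Bigr).
\]
If $A_K(\theta)>\frac\pi2$, this number is less than $\frac\pi2$, so \eqref{eq:main} is strict, and \eqref{eq:omega} is trivial. Assume therefore that $A_K(\theta)\le\frac\pi2$. Both inequalities then say
\begin{equation}\label{eq:goal}
\abs{f(a)-f(b)}\le2\sin A_K(\theta).
\end{equation}
If $\abs a=\abs b=1$, then $s(a,b)=\sin\theta$. Since $\abs{f(a)-f(b)}\le2s(f(a),f(b))$, Theorem~\ref{thm:AG} gives \eqref{eq:goal}.

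Otherwise, take $(\alpha,\ell)$ from Theorem~\ref{thm:chord}(ii), points $x,y$ satisfying \eqref{eq:type}, and $\ell^*$ from Proposition~\ref{prop:comparison}. Then
\[
f(a)\in N(f(x),\ell^*),\qquad f(b)\in N(f(y),\ell^*).
\]
Indeed, the first inclusion follows from Theorem~\ref{thm:schwarz} if $\abs x<1$, and from $a=x$ if $\abs x=1$; the second is similar. Moreover,
\[
\abs{f(x)-f(y)}\le(\abs{f(x)}+\abs{f(y)})\sin A_K(\alpha).
\]
This is trivial if $x=y$. If $x\ne y$, both points are nonzero because $\sin\alpha<1$, and the inequality follows from Theorem~\ref{thm:AG} and $A_K(\alpha)<\frac\pi2$. Thus the pair $f(a),f(b)$ has type $(A_K(\alpha),\ell^*)$, and Theorem~\ref{thm:chord}(i) yields
\begin{equation}\label{eq:strict}
\abs{f(a)-f(b)}\le2H(A_K(\alpha),\ell^*)<2\sin A_K(\theta).
\end{equation}
This proves \eqref{eq:goal}. \qed

\subsection{Sharpness}\label{subsec:sharp}
We use the maps from \cite[Ch.~II, \S3.4]{LV}; see also \cite[\S3.4]{Gao}. Let $0<\theta<\pi$ and $\theta^*=A_K(\theta)$. The rectangles $\Phi_\theta(\D_+)$ and $\Phi_{\theta^*}(\D_+)$ have height-to-width ratios $\frac2\pi\G(\sin\frac\theta2)$ and $\frac2{\pi K}\G(\sin\frac\theta2)$. The affine map $S$ that matches their corresponding corners is therefore $K$-quasiconformal. The self-map $\Phi_{\theta^*}^{-1}\circ S\circ\Phi_\theta$ of $\D_+$ fixes $-1,0,1$, and reflection in the real axis extends it to a map
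\[
E_{\theta,K}\in\F_K,\qquad E_{\theta,K}(\ee^{\pm\ii\theta})=\ee^{\pm\ii A_K(\theta)}.
\]
The next proposition, with $d^*=\omega_K(d)$, completes the proof of Theorem~\ref{thm:main}.

\begin{proposition}
Let $d,d^*\in(0,2]$. There exist $f\in\F_K$ and $a,b\in\Db$ with $\abs{a-b}=d$ and $\abs{f(a)-f(b)}=d^*$ if and only if
\[
\frac1K\le\frac{\M(d^*)}{\M(d)}\le K.
\]
\end{proposition}

\begin{proof}
Necessity is \eqref{eq:main} for $f$ and $f^{-1}$. For sufficiency we may assume $d^*\ge d$, since $\F_K$ is closed under inversion. Write $d=2\sin\theta$ with $0<\theta\le\frac\pi2$, and put $K_1=\M(d)/\M(d^*)\in[1,K]$. Then $2\sin A_{K_1}(\theta)=d^*$, so $f=E_{\theta,K_1}$ and the pair $\ee^{\pm\ii\theta}$ have the required properties.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:equality}}
The stated conditions give equality by the construction of $E_{\theta,K}$. Conversely, suppose that equality holds in \eqref{eq:main}. Section~\ref{subsec:proof}, and \eqref{eq:strict} in particular, shows that $\theta<A_K(\theta)\le\frac\pi2$ and $\abs a=\abs b=1$. After rotating and relabelling, $a=\ee^{\ii\theta}$ and $b=\ee^{-\ii\theta}$.

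For a quasiconformal homeomorphism $g$ of $\C$ fixing $0$, put $m(g)=\M\bigl(2s(g(a),g(b))\bigr)$, and let $m_0=m(\mathrm{id})=\M(\abs{a-b})$. Since $\abs{f(a)-f(b)}\le2s(f(a),f(b))$, our assumption implies $m(f)\le m_0/K$.

Let $k=\frac{K-1}{K+1}$ and $\nu_0=\mu_f/k$, where $\mu_f$ is the complex dilatation of $f$. For $0\le t\le k$ put $K_t=\frac{1+t}{1-t}$. The complex dilatation of $f\circ(f^{t\nu_0})^{-1}$ has modulus
\[
\frac{(k-t)\abs{\nu_0}}{1-kt\abs{\nu_0}^2}\le\frac{k-t}{1-kt}
\]
at corresponding points, so this map is $K/K_t$-quasiconformal. Two applications of Theorem~\ref{thm:AG} give
\[
m(f^{t\nu_0})\le\frac K{K_t}\,m(f)\le\frac{m_0}{K_t}\le m(f^{t\nu})
\qquad\text{whenever }\|\nu\|_\infty\le1.
\]
As $\M$ is strictly decreasing, $\nu_0$ maximises the derivative of $s(f^{t\nu}(a),f^{t\nu}(b))$ at $t=0$ over the unit ball of $L^\infty(\C)$.

If $x/y=\ee^{u+\ii\vartheta}$ with $u\in\R$ and $0<\vartheta<\pi$, then $s(x,y)$ is a smooth function of $(u,\vartheta)$ that is even in $u$ and equals $\sin\frac\vartheta2$ at $u=0$. By \eqref{eq:variation}, the derivative in question is therefore
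\[
\frac{\cos\theta}2\,\im\Bigl(\frac{V[\nu](a)}a-\frac{V[\nu](b)}b\Bigr)
=-\frac{\sin\theta\cos\theta}\pi\,\re\int_\C\frac{\nu(w)\dd A(w)}{w(w-a)(w-b)}.
\]
Here $\sin\theta\cos\theta>0$, and the kernel is integrable and nowhere zero. Hence the maximiser is unique, and $\mu_f$ is determined almost everywhere by $\theta$ and $K$. The same reasoning applies to $E_{\theta,K}$, so $f=\lambda E_{\theta,K}$ for a constant $\lambda$. Both maps give equality in \eqref{eq:goal}, which forces $\abs\lambda=1$. \qed

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:holder}]
The map $(f-f(0))/\max_{\Db}\abs{f-f(0)}$ is open, so it belongs to $\E_K$. It remains to estimate $\omega_K(d)$ for $d=2\sin\theta$. Put $p=\sin\frac\theta2$ and $q=\min\{\varphi_K(p),1/\sqrt2\}$. Then $d=4pp'$ and $q\ge p$, so \eqref{eq:standard} gives
\[
\omega_K(d)=4qq'\le4^{2-\frac1K}p^{\frac1K}p'=(16p')^{1-\frac1K}d^{\frac1K}.\qedhere
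\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:free}]
The automorphisms $B_t(z)=(z-\tanh t)/(1-z\tanh t)$ satisfy $\partial_tB_t=B_t^2-1$. After rotating the target, $f=B_{t_1}\circ g$ with $g\in\F_K$ and $1\le\ee^{2t_1}\le\frac{1+r}{1-r}$. By continuity we may take $a,b\in\D$. Put $a_t=B_t(g(a))$ and $b_t=B_t(g(b))$, and write $\abs{a_t-b_t}=2\sin\psi_t$ with $0<\psi_t<\frac\pi2$. The parallelogram law gives $\abs{a_t+b_t}\le2\cos\psi_t$, so
\[
\psi_t'\cot\psi_t=\re(a_t+b_t)\le2\cos\psi_t,
\qquad\text{that is,}\qquad
\frac{\dd}{\dd t}\log\tan\frac{\psi_t}2\le2.
\]
By Theorem~\ref{thm:main}, $\psi_0\le A_K(\theta)$. Hence $\tan\frac{\psi_{t_1}}2\le T$, which is the asserted bound.

The map $B_t\circ E_{\theta,K_1}$ sends $\ee^{\pm\ii\theta}$ to $\ee^{\pm\ii\psi}$, where $\tan\frac\psi2=\ee^{2t}\tan\frac{A_{K_1}(\theta)}2$. By continuity this equals $T$ for some $K_1\in[1,K]$ and some $t\ge0$ with $\tanh t\le r$.
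\end{proof}

\section{Proof of the chord formula}\label{sec:chord}

In this section $\delta=\tanh\frac\ell2$, so that $\cosh\ell=\frac{1+\delta^2}{1-\delta^2}$ and $\sinh\ell=\frac{2\delta}{1-\delta^2}$.

\subsection{The upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:chord}\textup{(i)}]
Let $x,y$ satisfy \eqref{eq:type}. Let $\beta$ be the angle between the vectors $x$ and $y$, chosen arbitrarily if one of them is zero. Define $u,v\ge0$ by $\tanh u=\delta\abs x$ and $\tanh v=\delta\abs y$.

The set $N(x,\ell)$ is the closed Euclidean disk with centre $\frac{(1-\delta^2)x}{1-\delta^2\abs x^2}$ and radius $\frac{\delta(1-\abs x^2)}{1-\delta^2\abs x^2}$, also when $\abs x=1$. In terms of $u$, the modulus of the centre and the radius are
\[
\frac{\sinh2u}{\sinh\ell}\qquad\text{and}\qquad\frac{\cosh\ell-\cosh2u}{\sinh\ell}.
\]
The same holds for $y$ and $v$. Adding the two radii and the distance between the centres, we get
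\begin{equation}\label{eq:centres}
\abs{a-b}\sinh\ell\le2\cosh\ell-2\cosh(u+v)\cosh(u-v)+X,
\end{equation}
where $X\ge0$ and
\[
X^2=(\sinh2u+\sinh2v)^2-4\sinh2u\,\sinh2v\,\cos^2\frac\beta2.
\]
The last condition in \eqref{eq:type} is equivalent to $4\abs x\abs y\cos^2\frac\beta2\ge(\abs x+\abs y)^2\cos^2\alpha$. Multiplied by $\delta^2\cosh^2u\cosh^2v$, it becomes
\[
\sinh2u\,\sinh2v\,\cos^2\frac\beta2\ge\sinh^2(u+v)\cos^2\alpha.
\]
Since $\sinh2u+\sinh2v=2\sinh(u+v)\cosh(u-v)$, it follows that
\[
\frac X2+\cos\alpha
\le\sinh(u+v)\sqrt{\cosh^2(u-v)-\cos^2\alpha}+\cos\alpha
\le\cosh(u+v)\cosh(u-v),
\]
where the second step is the Cauchy--Schwarz inequality. Inserting this in \eqref{eq:centres} gives $\abs{a-b}\sinh\ell\le2\cosh\ell-2\cos\alpha$.
\end{proof}

\subsection{The auxiliary points}

\begin{proof}[Proof of Theorem~\ref{thm:chord}\textup{(ii)}]
Types are invariant under rotation, so we may assume $a-b=2h>0$. Put $c=\frac12\abs{a+b}$. Then
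\[
c^2+h^2=\frac{\abs a^2+\abs b^2}2<1,\qquad a\bar b+\bar ab=2(c^2-h^2).
\]
Let $\tau=\frac12(1-c^2-h^2)$ and $\Lambda=\sqrt{c^2+\tau^2}$. Lemma~\ref{lem:parameters} provides $(\alpha,\ell)\in\Omega$ with $H(\alpha,\ell)=h$ and
\[
\cosh\ell=\frac{1-\tau}\Lambda,\qquad\sinh\ell=\frac h\Lambda,\qquad\sin\alpha=\frac{ch}\Lambda.
\]
We verify \eqref{eq:type} for
\[
x=\frac{a-\delta}{1-\delta\bar a},\qquad y=\frac{b+\delta}{1+\delta\bar b}.
\]
If $\abs a<1$, the automorphism $z\mapsto(a+z)/(1+\bar az)$ sends $0$ to $a$ and $-\delta$ to $x$, so $\rho(a,x)=\ell$. If $\abs a=1$, then $x=a$. In both cases $a\in N(x,\ell)$, and likewise $b\in N(y,\ell)$.

Put $P=(1-\delta\bar a)(1+\delta\bar b)\ne0$. Expanding, we find
\begin{align*}
P\,(x-y)&=2h(1+\delta^2)-2\delta(1+h^2-c^2)\\
&=2(1-\delta^2)\bigl(h\cosh\ell-(\tau+h^2)\sinh\ell\bigr)
=2(1-\delta^2)\,c\sin\alpha,
\end{align*}
where the last step uses $1-2\tau-h^2=c^2$. On the other hand, since $\delta$ is real,
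\begin{align*}
\abs P(\abs x+\abs y)&=\abs{(a-\delta)(1+\delta b)}+\abs{(b+\delta)(1-\delta a)}\\
&\ge\abs{(a-\delta)(1+\delta b)+(b+\delta)(1-\delta a)}
=(1-\delta^2)\abs{a+b}=2(1-\delta^2)\,c.
\end{align*}
Hence $\abs{x-y}\le(\abs x+\abs y)\sin\alpha$.
\end{proof}

\section{Proof of the comparison}\label{sec:comparison}

\subsection{Concavity}
The integral in the next proof is the three-pole integral $\mathcal J_0$ of \cite[\S5]{Gao}, where its expression as a double integral is also obtained. We give a direct derivation.

\begin{lemma}\label{lem:concave}
The function $U$ is increasing and strictly concave on $[0,1]$.
\end{lemma}

\begin{proof}
Let $0<\theta\le\frac\pi2$, $q=\sin\frac\theta2$ and $s=\sin\theta=2qq'$. We evaluate
\[
J=\int_\C\frac{\dd A(w)}{\abs w\,|w-\ee^{\ii\theta}|\,|w-\ee^{-\ii\theta}|}
\]
in two ways. The measure being integrated is invariant under $w\mapsto\bar w$ and $w\mapsto1/w$. By \eqref{eq:jacobian}, $J$ is thus four times the area of $\Phi_\theta(\D_+)$:
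\[
J=4\K(q)\K(q')=\frac{\pi U(s)}s.
\]
Next, apply the identity
\[
\frac1{\sqrt{XY}}=\frac1\pi\int_0^\pi\frac{\dd\beta}{X\cos^2\frac\beta2+Y\sin^2\frac\beta2}\qquad(X,Y>0)
\]
with $X=|w-\ee^{\ii\theta}|^2$ and $Y=|w-\ee^{-\ii\theta}|^2$. The denominator on the right is $\abs w^2-2\re(\bar\zeta w)+1$, where $\zeta=\cos\theta+\ii\sin\theta\cos\beta$ and $\abs\zeta^2=1-s^2\sin^2\beta$. For fixed $\beta$ write $w=r\ee^{\ii(\gamma+\arg\zeta)}$ with $r\in\R$ and $0<\gamma<\pi$. Tonelli's theorem gives
\[
J=\frac1\pi\int_0^\pi\!\!\int_0^\pi\!\!\int_\R\frac{\dd r\dd\gamma\dd\beta}{r^2-2r\abs\zeta\cos\gamma+1}
=\int_0^\pi\!\!\int_0^\pi\frac{\dd\gamma\dd\beta}{\sqrt{1-\abs\zeta^2\cos^2\gamma}}.
\]
Consequently
\[
U(s)=\frac4\pi\int_0^{\pi/2}\!\!\int_0^{\pi/2}\frac{s\dd\gamma\dd\beta}{\sqrt{\sin^2\gamma+s^2\sin^2\beta\cos^2\gamma}},
\]
and this also holds at $s=0$. For $A,B>0$, the function $s/\sqrt{A+Bs^2}$ has derivative $A(A+Bs^2)^{-3/2}$, which is positive and strictly decreasing on $[0,1]$. The lemma follows by integration.
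\end{proof}

\begin{lemma}\label{lem:differential}
At every point $(\alpha,\ell)\in\Omega$ we have $0<H<1$ and
\begin{equation}\label{eq:differential}
\frac{\partial H}{\partial\alpha}\,U(\sin\alpha)+\frac{\partial H}{\partial\ell}\,\cosh\frac\ell2\;U(s_\ell)<\sqrt{1-H^2}\;U(H).
\end{equation}
\end{lemma}

\begin{proof}
Use the parameters of Lemma~\ref{lem:parameters}, so that $H=h\in(0,1)$, $\partial_\alpha H=c\ge0$ and $\partial_\ell H=\tau>0$. Put $\kappa=\sqrt{1-h^2}$. Assign to the points $\sin\alpha$, $s_\ell$ and $0$ the weights
\[
\frac c\kappa,\qquad\frac{\tau\cosh(\ell/2)}\kappa,\qquad1-\frac{c+\tau\cosh(\ell/2)}\kappa.
\]
By Lemma~\ref{lem:two}(a), the last two weights are positive, and they sit at distinct points. Jensen's inequality is therefore strict. Together with Lemma~\ref{lem:two}(b) and the monotonicity of $U$, it gives
\[
c\,U(\sin\alpha)+\tau\cosh\frac\ell2\;U(s_\ell)
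<\kappa\,U\Bigl(\frac{c\sin\alpha+2\tau\tanh(\ell/2)}\kappa\Bigr)\le\kappa\,U(h).\qedhere
\]
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Proposition~\ref{prop:comparison}]
For $1\le t\le K$ put $\alpha_t=A_t(\alpha)$, $\ell_t=L_t(\ell)$ and $\theta_t=A_t(\theta)$. For all $\alpha$ and $\ell>0$ one has the identity
\begin{equation}\label{eq:H-sin}
H(\alpha,\ell)^2-\sin^2\alpha=\frac{(\cos\alpha\cosh\ell-1)^2}{\sinh^2\ell}.
\end{equation}
It shows that $\alpha<\theta$, and hence $\alpha_t<\theta_t\le\frac\pi2$ for $1\le t\le K$.

Suppose first that $\cos\alpha_K\cosh\ell_K\le1$. Choose $\ell^*\ge\ell_K$ with $\cos\alpha_K\cosh\ell^*=1$. By \eqref{eq:H-sin}, $H(\alpha_K,\ell^*)=\sin\alpha_K<\sin\theta_K$, as required.

Suppose now that $(\alpha_K,\ell_K)\in\Omega$. We show that $\ell^*=\ell_K$ works. Let $t_0\in[1,K)$ be the least number such that $(\alpha_t,\ell_t)\in\Omega$ for all $t\in(t_0,K]$. On $[t_0,K]$ define the continuous positive function $\psi_t=\arcsin H(\alpha_t,\ell_t)$. If $t_0=1$, then $\psi_{t_0}=\theta$. If $t_0>1$, then $\cos\alpha_{t_0}\cosh\ell_{t_0}=1$, and $\psi_{t_0}=\alpha_{t_0}$ by \eqref{eq:H-sin}. In both cases $\psi_{t_0}\le\theta_{t_0}$.

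By \eqref{eq:logG} and the definition of $\varphi_t$,
\[
2t\,\alpha_t'=U(\sin\alpha_t),\qquad2t\,\ell_t'=\cosh\frac{\ell_t}2\;U(s_{\ell_t});
\]
the first equation holds trivially if $\alpha=0$. Lemma~\ref{lem:differential} now gives $2t\,\psi_t'<U(\sin\psi_t)$ on $(t_0,K)$. By \eqref{eq:logG} again, $t\,\G(\sin\frac{\psi_t}2)$ is strictly increasing on $[t_0,K]$. Thus
\[
K\,\G\Bigl(\sin\frac{\psi_K}2\Bigr)>t_0\,\G\Bigl(\sin\frac{\psi_{t_0}}2\Bigr)
\ge t_0\,\G\Bigl(\sin\frac{\theta_{t_0}}2\Bigr)=K\,\G\Bigl(\sin\frac{\theta_K}2\Bigr).
\]
Hence $\psi_K<\theta_K\le\frac\pi2$, and so $H(\alpha_K,\ell_K)<\sin\theta_K$.
\end{proof}

\appendix
\section{Elementary identities and inequalities}

\begin{lemma}\label{lem:parameters}
Let $c\ge0$, $h>0$ and $c^2+h^2<1$. Put $\tau=\frac12(1-c^2-h^2)$ and $\Lambda=\sqrt{c^2+\tau^2}$. Then the equations
\begin{equation}\label{eq:parameters}
\cosh\ell=\frac{1-\tau}\Lambda,\qquad\sinh\ell=\frac h\Lambda,\qquad
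\cos\alpha=\frac{\tau+c^2}\Lambda,\qquad\sin\alpha=\frac{ch}\Lambda
\end{equation}
define a point $(\alpha,\ell)\in\Omega$, at which $H=h$, $\partial_\alpha H=c$ and $\partial_\ell H=\tau$. Every point of $\Omega$ arises in this way.
\end{lemma}

\begin{proof}
The relation $c^2+h^2+2\tau=1$ implies
\begin{equation}\label{eq:Lambda}
(1-\tau)^2-h^2=\Lambda^2=(\tau+c^2)^2+c^2h^2,\qquad(\tau+c^2)(1-\tau)-\Lambda^2=\tau h^2.
\end{equation}
So \eqref{eq:parameters} defines $\ell>0$ and $\alpha\in[0,\frac\pi2)$, and $\cos\alpha\cosh\ell-1=\tau\sinh^2\ell>0$. The three stated values follow by substitution in
\[
H=\frac{\cosh\ell-\cos\alpha}{\sinh\ell},\qquad
\partial_\alpha H=\frac{\sin\alpha}{\sinh\ell},\qquad
\partial_\ell H=\frac{\cos\alpha\cosh\ell-1}{\sinh^2\ell}.
\]
Conversely, given $(\alpha,\ell)\in\Omega$, let $h>0$, $c\ge0$ and $\tau>0$ be these three quantities. Expansion gives $c^2+h^2+2\tau=1$ and $1-\tau=h\coth\ell$. By \eqref{eq:Lambda}, $\Lambda=h/\sinh\ell$. Hence $\sinh\ell=h/\Lambda$ and $\sin\alpha=c\sinh\ell=ch/\Lambda$, so $(\alpha,\ell)$ is the point defined by $(c,h)$.
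\end{proof}

\begin{lemma}\label{lem:two}
In the notation of Lemma~\ref{lem:parameters}, let $\kappa=\sqrt{1-h^2}=\sqrt{c^2+2\tau}$. Then
\[
\textup{(a)}\quad c+\tau\cosh\frac\ell2<\kappa,\qquad\qquad
\textup{(b)}\quad c\sin\alpha+2\tau\tanh\frac\ell2\le\kappa h.
\]
\end{lemma}

\begin{proof}
(a) We have $(\kappa+c)^2\le2(\kappa^2+c^2)=4(\tau+c^2)=4\Lambda\cos\alpha\le4\Lambda$. Therefore
\[
(\kappa+c)^2\cosh^2\frac\ell2\le4\Lambda\cosh\ell=4(1-\tau)<4.
\]
Since $2\tau=(\kappa-c)(\kappa+c)>0$, this gives $\tau\cosh\frac\ell2<\kappa-c$.

(b) Put $g=\Lambda-\tau\ge0$. By \eqref{eq:parameters} and \eqref{eq:Lambda},
\[
\tanh\frac\ell2=\frac h{1+g},\qquad c^2=g(2\Lambda-g),\qquad h^2=(1+g)(1+g-2\Lambda).
\]
The left side of (b) is thus $hQ$, where
\[
Q=\frac{g(2\Lambda-g)}\Lambda+\frac{2(\Lambda-g)}{1+g},
\qquad
1-Q=\Bigl(1-\frac{2\Lambda}{1+g}\Bigr)\Bigl(1+\frac{g^2}\Lambda\Bigr)=h^2\,\frac{1+g^2/\Lambda}{(1+g)^2}.
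\]
The Cauchy--Schwarz inequality gives $(1+g)^2\le(1+\Lambda)(1+g^2/\Lambda)$, and $\Lambda\le\kappa$ because $\tau^2\le2\tau$. Hence
\[
1-Q\ge\frac{h^2}{1+\Lambda}\ge\frac{h^2}{1+\kappa}=1-\kappa,
\]
that is, $Q\le\kappa$.
\end{proof}

\section{Table of notation}

\begin{center}\small
\begin{tabular}{lll}
\toprule
Symbol & Meaning & Defined in\\
\midrule
$\F_K$, $\E_K$ & the two classes of maps & \S\ref{subsec:result}\\
$\M$, $\omega_K$ & modulus of Mori's ring, modulus of continuity & \eqref{eq:M}\\
$A_K$, $L_K$ & distortion of angles and of hyperbolic lengths & \eqref{eq:AK}, \eqref{eq:LK}\\
$U$, $s_\ell$ & rate function and its argument for lengths & \eqref{eq:U}, \eqref{eq:logG}\\
$N(x,\ell)$, $s(x,y)$ & hyperbolic disk, relative chord & \S\ref{subsec:distortion}\\
$H$, $\Omega$ & chord function and parameter domain & \eqref{eq:H}\\
$E_{\theta,K}$ & extremal maps & \S\ref{subsec:sharp}\\
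$c$, $h$, $\tau$, $\Lambda$ & parameters on $\Omega$ & Lemma~\ref{lem:parameters}\\
\bottomrule
\end{tabular}
\end{center}

\end{document}
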